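\documentclass[11pt]{article}
\usepackage[margin=1.04in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\FH}{\cF^{\mathrm H}_s(R)}
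\newcommand{\FS}{\cF^{\mathrm S}_s(R)}
\newcommand{\FL}{\cF^{\log}_s(R)}
\newcommand{\eps}{\varepsilon}
\setlist{nosep,leftmargin=2.2em}
\allowdisplaybreaks[2]
\title{\bfseries Bayesian Estimation of Conditional Densities\\ That Is Minimax for Every Covariate Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask what is lost by estimating a conditional density without modeling the covariates. For H\"older and Sobolev classes, the loss is at most a constant factor. We construct one prior such that, for every covariate distribution and every sample size, the worst-case squared Hellinger risk of the posterior is within a fixed multiple of the minimax risk of an estimator that knows the covariate distribution and the smoothness. The covariates may be discrete, singular, or concentrated on an unknown surface, and the conditional density may vanish. For H\"older classes we determine this minimax risk explicitly for every distribution. The main tool is an oracle inequality for the ordinary posterior that holds separately on each dyadic cell of the covariate space. Under a doubling condition, it yields the minimax rate at all covariate values simultaneously and under every shift in the covariate distribution, with no logarithmic factor. Further results cover unknown anisotropy and selection of covariates, a conventional series prior with independent coefficients, and dependent observations without stationarity or mixing.
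\end{abstract}
\noindent\textit{Keywords:} conditional density estimation; Bayesian nonparametrics; local posterior contraction; minimax risk; intrinsic dimension; covariate shift.\\
\textit{JEL classification:} C11, C13, C14.

\section{Introduction}
The information in a sample about a conditional density depends on where the covariates fall. In applications they may be discrete, nearly collinear, concentrated near a surface, or rare in the region where a prediction is needed. A Bayesian analysis based on the conditional likelihood models none of these features. In this paper we show that such an analysis can nevertheless exploit all of them. A single prior attains the minimax rate of whichever covariate distribution generated the data.

Our starting point is \citet{NSP2026}. For a scalar outcome and $d$ covariates, they represent the conditional density as
\begin{equation}\label{eq:model}
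 p_h(y\mid x)=\frac{h(y,x)^2}{\int h(u,x)^2\,du},\qquad \int h(y,x)\,dy=1,
\end{equation}
and expand $h$ in orthogonal polynomials. With a prior that depends on sample size, they obtain the adaptive squared Hellinger rate $n^{-2s/(2s+d+1)}$ when $h$ has smoothness $s$ and is bounded away from zero. This rate is minimax if the covariates have a density bounded above and below. For other covariate distributions the minimax risk can be smaller by a power of $n$. Their optimal bound also averages over the covariates, and it transfers to another population only under a bounded density ratio.

We place a separate series on each member of a random collection of dyadic covariate cells. A series on a smaller cell overrides those on the cells containing it. The prior uses neither the sample size nor the covariate distribution $G$. Its posterior satisfies an oracle inequality on every cell: the error there is controlled by the covariate mass and the approximation errors of that cell and its subcells (Theorem~\ref{thm:local}).

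The main result, Theorem~\ref{thm:minimax}, compares this posterior with the best estimator that knows $G$ and $s$. Over H\"older classes, and over Sobolev classes with $s>(d+1)/2$, the ratio of their worst-case risks is bounded uniformly in $n$ and over all probability measures $G$. For isotropic H\"older classes the common order is
\begin{equation}\label{eq:intro-rate}
 \int\eps_n(x)^2\,G(dx),\qquad \eps_n(x)=r_n(x)^s,
\end{equation}
where $r_n(x)$ is the side $r$ of the smallest dyadic cube $A\ni x$ with $nG(A)r^{2s+1}\ge1$. The rates for continuous, discrete, and manifold-valued covariates are special cases. In general the exponent is not determined by the dimension of the support of $G$.

If $G$ is doubling, the posterior error at $x$ is of order $\eps_n(x)$ for all $x$ at once (Theorem~\ref{thm:uniform}). The posterior is then minimax under every target distribution of the covariates, including point masses. Neither adaptation nor uniformity in $x$ costs a logarithmic factor.

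Three further results concern integrated loss. A mixture of our priors adapts to an unrestricted smoothness vector and to irrelevant covariates. A conventional logistic series prior with independent coefficients is also minimax for every $G$, over classes of positive densities. Finally, the oracle inequality holds for an arbitrary covariate process, so it covers transition densities of the kind considered by \citet{GT1989}.

Adaptive posterior rates for conditional densities are obtained up to logarithmic factors by \citet{NoretsPati2017}, \citet{ShenGhosal2016}, and \citet{Kim2026}. \citet{NoretsPelenis2022} treat discrete coordinates with growing supports, and \citet{YangDunson2016} and \citet{Tang2024} treat regression on sets of low dimension, also up to such factors. \citet{GaoZhou2016} obtain exact global rates with a prior independent of sample size. \citet{HRS2015} and \citet{RR2024} study uniform and local posterior rates in white noise, density, and regression models.

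Among frequentist results, \citet{AkakpoLacour2011} and \citet{Bertin2016} give adaptive rates, respectively on average and at a fixed covariate value, under bounds on the covariate density. \citet{Sart2014} and \citet{Bilodeau2023} allow arbitrary covariates and lose logarithmic factors, as do \citet{Binev2005} in regression. Local bandwidths defined by a balance like that in \eqref{eq:intro-rate} appear in univariate regression in \citet{Gaiffas2009} and \citet{SZ2024}. We are not aware of an earlier conditional-density estimator, Bayesian or not, shown to be minimax up to a constant for each covariate distribution.

Several ingredients of the proofs are known. Stopping-time partitions go back to \citet{BS1967} and are applied to singular measures by \citet{KN2022}. Summing powers of discrete prior weights follows \citet{BarronCover1991} and \citet{Walker2004}, and approximation from above follows \citet{GGV2000}. Overriding a predictor on a subgroup is used by \citet{ToshHsu2022} in multi-group learning. Here overriding is built into the prior, which lets us analyze one cell conditionally on everything outside it.

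Sections~\ref{sec:model} and \ref{sec:smooth} describe the model and the smoothness classes. Section~\ref{sec:main} contains the oracle inequality and the minimax theorem, and Section~\ref{sec:uniform} the uniform rates. Sections~\ref{sec:selection}--\ref{sec:dependent} give the three further results. Proofs are in the appendices.

\section{Model and notation}\label{sec:model}
\subsection{Sampling and loss}
Until Section~\ref{sec:dependent}, the sample $\cD_n$ consists of $n$ independent pairs $(Y_i,X_i)\in[0,1]\times\cX$, where $\cX=[0,1]^d$. Put $q=d+1$. The distribution $G$ of $X_i$ is an arbitrary Borel probability measure. Given $X_i=x$, the outcome has Lebesgue density $p_0(\cdot\mid x)$. Since $G$ may be singular, conditional densities are specified at every $x$. Any other continuous reference distribution for the outcome is handled by a monotone transformation. Expectation under the truth is denoted by $\E_0$.

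Let $\|\cdot\|$ be the $L_2([0,1])$ norm in the outcome argument. Define
\[
 H_x(p,p')=\bigl\|\sqrt{p(\cdot\mid x)}-\sqrt{p'(\cdot\mid x)}\bigr\|,\qquad
 d_{G,A}^2(p,p')=\int_AH_x^2(p,p')\,G(dx),\qquad d_G=d_{G,\cX}.
\]
For $p>0$, let $V_x(p_0,p)=\int(p_0-p)^2/p\,dy$ be the chi-squared divergence at $x$. For a class $\cF$ and a target distribution $G_*$, the minimax risk is
\[
 \cR_n(\cF,G,G_*)=\inf_{\widehat p}\sup_{p_0\in\cF}\E_0\,d_{G_*}^2(\widehat p,p_0),\qquad
 \cR_n(\cF,G)=\cR_n(\cF,G,G).
\]
The estimators in the infimum may use $\cF$, $G$, and $G_*$.

A \emph{representation} is a bounded measurable function $h\ge0$ with $\int h(y,x)\,dy=1$ for every $x$. It defines $p_h$ through \eqref{eq:model}. Constants $c,C$ may depend on $d$ and on the quantities $m,a,s,R$ introduced below. Unless stated otherwise, they do not depend on $n$, $G$, $G_*$, $p_0$, or the cell under consideration. The symbol $\asymp$ denotes two-sided bounds with such constants, valid for all $n\ge1$.

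\subsection{Local series}
Fix an integer $m\ge1$ and weights $a=(a_1,\ldots,a_d)\in(0,\infty)^d$. Put $a_0=1$ and $|a|=\sum_{i=1}^da_i$. The isotropic case is $a=(1,\ldots,1)$. Unless stated otherwise, a polynomial has degree less than $m$ in each coordinate.

Let $\cC_j$ be the partition of $\cX$ into dyadic rectangles with sides $2^{-\lfloor a_ij\rfloor}$. Its members are the \emph{cells} of level $j$. Cells of different levels are regarded as distinct even if they coincide as sets. They form a tree with root $\cX$ and a bounded number of children per cell, and $|\cC_j|\le2^{|a|j}$. For $A\in\cC_j$, put $J_A=2^j$ and let $A_l$ be its ancestor at level $l\le j$. A \emph{partition} of $A$ is a finite partition into descendants of $A$, where $A$ counts as its own descendant. A \emph{box} of level $j$ is a product $I\times A$, with $A\in\cC_j$ and $I$ a dyadic outcome interval of length $2^{-j}$.

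Let $\cV_l$ be the space of functions of $y$ that are polynomial on each dyadic interval of length $2^{-l}$, and let $\cV_{-1}$ be the constants. Choose an orthogonal basis $\Psi_l$ of $\cV_l\ominus\cV_{l-1}$ as in \citet{Alpert1993}. Thus $\Psi_0$ consists of the nonconstant Legendre polynomials. For $l\ge1$, $\Psi_l$ consists of $m$ fixed functions rescaled to each dyadic interval of length $2^{1-l}$. Let $\Phi_{A,\nu}$ be the $m^d$ tensor Legendre polynomials on $A$. All these functions are scaled to have supremum norm one.

For $A\in\cC_j$, let $\cH_A$ be the set of functions on $[0,1]\times A$ that have a positive infimum and the form
\begin{equation}\label{eq:series}
 h(y,x)=1+2^{-b}\sum_{l=0}^j2^{l-j}\sum_{\psi\in\Psi_l}\sum_\nu c_{\psi\nu}\,\psi(y)\Phi_{A,\nu}(x),
\end{equation}
where $b\in\{0,\ldots,mj\}$ and the $c_{\psi\nu}$ are integers satisfying
\begin{equation}\label{eq:constraint}
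 \sum_{\psi\in\Psi_l}\sum_\nu|c_{\psi\nu}|\le2^{l+(m+1)(j-l)},\qquad l=0,\ldots,j.
\end{equation}
This finite set contains $h=1$. Each member has outcome integral one, and orthogonality makes the denominator in \eqref{eq:model} explicit.

\section{Smoothness and approximation}\label{sec:smooth}
Let $\Delta_{t,i}^m$ denote the $m$th difference with step $t>0$ in coordinate $i$, where $i=0$ is the outcome. For $R>1$ and $0<s\le m\min_{0\le i\le d}a_i$, the H\"older class $\FH$ consists of the densities $p_h$ with $h$ a continuous representation such that
\begin{equation}\label{eq:holder}
 |h|\le R,\qquad |\Delta_{t,i}^mh|\le Rt^{s/a_i},\quad i=0,\ldots,d,
\end{equation}
wherever the differences are defined. The smoothness is $s$ in the outcome and $s/a_i$ in covariate $i$.

In the isotropic case, for $q/2<s<m$, the Sobolev class $\FS$ consists of the $p_h$ with $h$ continuous, $h\le R$, and $|h|_{H^s([0,1]^q)}\le R$. Here $|\cdot|_{H^s}$ is the Sobolev--Slobodeckij seminorm. The substitution $z_i=\cos(\pi u_i)$ turns a Chebyshev series into a cosine series. After this substitution, the Chebyshev degree classes of \citet{NSP2026} with $q/2<s<m$ are contained in such Sobolev classes. Neither of our classes requires a positive lower bound on $h$.

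For any representation $h_0$ and $A\in\cC_j$, define
\begin{equation}\label{eq:oscillation}
 \omega_A^2=2^{-j}\sum_I\ \inf_P\ \sup_{I\times A}|h_0-P|^2,\qquad
 w_A=\max\Bigl\{2^{-mj},\ \max_{l\le j}2^{-m(j-l)}\omega_{A_l}\Bigr\}.
\end{equation}
The sum is over the $2^j$ boxes above $A$, and the infimum is over polynomials. Thus $w_A$ is the local approximation error, adjusted so that it decreases by at most a factor $2^m$ per level.

\begin{proposition}[Local approximation]\label{prop:approx}
For every cell, $\log|\cH_A|\le\kappa J_A$, where $\kappa=(2m+9)m^q$. If $p_0=p_{h_0}$ and $h_0\le R$, there is $h_A\in\cH_A$ with
\begin{equation}\label{eq:approx}
 \sup_{x\in A}V_x(p_0,p_{h_A})\le Cw_A^2.
\end{equation}
If $p_0\in\FH$, then $w_A\le CJ_A^{-s}$.
\end{proposition}

The approximating series lies above $h_0/2$, so zeros of the true density do not affect the likelihood bound.

\section{Adaptive estimation}\label{sec:main}
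\subsection{Prior}
A \emph{configuration} $\xi$ consists of a finite set of \emph{active} cells and an element of $\cH_A$ for each active cell $A$. The density $p_\xi(\cdot\mid x)$ is generated by the series of the active cell of highest level that contains $x$. It equals one if there is no such cell. Let $K_A(\xi)$ be the sum of $J_B$ over the active descendants $B$ of $A$, and put $K=K_\cX$. The prior is
\begin{equation}\label{eq:prior}
 \Pi(\xi)\propto e^{-\lambda K(\xi)},\qquad\lambda=6(\kappa+|a|+1).
\end{equation}
Equivalently, cells are activated independently, and an active cell draws its series uniformly from $\cH_A$. Proposition~\ref{prop:approx} gives
\begin{equation}\label{eq:kraft}
 \sum_\xi e^{-\lambda K(\xi)/6}=\prod_A\bigl(1+|\cH_A|e^{-\lambda J_A/6}\bigr)
 \le\exp\Bigl(\sum_{j\ge0}e^{-2^j}\Bigr)\le e,
\end{equation}
so the prior is proper. It depends only on $m$ and $a$. The posterior is $\Pi(\xi\mid\cD_n)\propto\Pi(\xi)\prod_ip_\xi(Y_i\mid X_i)$, and $\bar p_n$ denotes the posterior mean of $p_\xi$.

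\subsection{Local posterior contraction}
For a cell $A$, define the oracle complexity
\begin{equation}\label{eq:oracle}
 T_n(A)=\inf_{\cP}\sum_{B\in\cP}\bigl\{J_B+nG(B)w_B^2\bigr\},
\end{equation}
where $\cP$ ranges over the partitions of $A$. Note that $T_n(A)\ge J_A$.

\begin{theorem}[Local oracle inequality]\label{thm:local}
Suppose $p_0=p_{h_0}$ for a representation $h_0\le R$. There is a constant $C_0$ such that, for every $G$, every $n\ge1$, and every cell $A$,
\begin{equation}\label{eq:local}
 \E_0\int\exp\Bigl\{\frac n3d_{G,A}^2(p_\xi,p_0)+K_A(\xi)\Bigr\}\,\Pi(d\xi\mid\cD_n)\le e^{C_0T_n(A)}.
\end{equation}
\end{theorem}

The right side does not involve the distribution of covariates outside $A$, or the complexity of the model needed to fit the data there. The left side controls both the estimation error and the number of terms used inside $A$.

\begin{corollary}[Risk and simultaneous bounds]\label{cor:risk}
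Under Theorem~\ref{thm:local},
\[
 \E_0d_{G,A}^2(\bar p_n,p_0)\le\E_0\int d_{G,A}^2(p_\xi,p_0)\,\Pi(d\xi\mid\cD_n)\le3C_0T_n(A)/n.
\]
Moreover, for $t\ge1$,
\[
 \E_0\Pi\bigl\{nd_{G,A}^2(p_\xi,p_0)>3(C_0+|a|+t)T_n(A)\text{ for some cell }A\mid\cD_n\bigr\}\le2e^{-t}.
\]
\end{corollary}

The first display follows from convexity of squared Hellinger loss and Jensen's inequality. For the second, Markov's inequality bounds the contribution of $A$ by $e^{-(|a|+t)J_A}$, and these bounds sum to at most $2e^{-t}$.

\subsection{Minimax optimality for every covariate distribution}
Call a cell \emph{resolved} if
\begin{equation}\label{eq:resolved}
 nG(A)\ge J_A^{2s+1}.
\end{equation}
The root is resolved, as is the parent of a resolved cell. Define
\[
 N_n(s,G)=\sum_{A\text{ resolved}}J_A,\qquad
 \eps_n(x)=\min\{J_A^{-s}:A\ni x,\ A\text{ resolved}\}.
\]

\begin{theorem}[Minimax optimality]\label{thm:minimax}
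Let $\cF$ be $\FH$ or $\FS$. There is a constant $C$ such that, for every probability measure $G$ on $\cX$ and every $n\ge1$,
\begin{equation}\label{eq:minimax}
 \cR_n(\cF,G)\le\sup_{p_0\in\cF}\E_0d_G^2(\bar p_n,p_0)
 \le\sup_{p_0\in\cF}\E_0\int d_G^2(p_\xi,p_0)\,\Pi(d\xi\mid\cD_n)\le C\,\cR_n(\cF,G),
\end{equation}
and
\begin{equation}\label{eq:contraction}
 \sup_{p_0\in\cF}\E_0\Pi\{d_G^2(p_\xi,p_0)>C\,\cR_n(\cF,G)\mid\cD_n\}\le e^{-n\cR_n(\cF,G)}.
\end{equation}
For the H\"older class, uniformly in $G$ and $n$,
\begin{equation}\label{eq:formula}
 \cR_n(\FH,G)\asymp\frac{N_n(s,G)}n\asymp\int\eps_n(x)^2\,G(dx).
\end{equation}
\end{theorem}

The comparison is made separately for each $G$. Consequently, no model for the covariates, and no quantity of additional covariate observations, can reduce the worst-case risk by more than a constant factor. Because the constants are uniform, $G$ may also change with $n$.

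\begin{corollary}[Rates for particular distributions]\label{cor:examples}
In the isotropic case, the following statements hold for the minimax and posterior risks over $\FH$. Constants may depend on the fixed quantities in each statement, but not on the grid sizes in \textup{(iii)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $G$, the risks are at most $Cn^{-2s/(2s+q)}$. The same bound holds over $\FS$ if $G$ has a bounded density.
\item If $G(B(x,r))\asymp r^\delta$ for all $0<r\le1$ and all $x$ in the support of $G$, the risks are of order $n^{-2s/(2s+1+\delta)}$.
\item If $G$ is uniform on the grid $\prod_i\{0,1/M_i,\ldots,1-1/M_i\}$, where the $M_i$ are powers of two, they are of order
\[
 \min_{S\subseteq\{1,\ldots,d\}}\Bigl(n^{-1}\prod_{i\notin S}M_i\Bigr)^{2s/(2s+1+|S|)}.
\]
\item If $d=1$ and the binary digits of $X$ are independent Bernoulli$(\pi)$ variables, $0<\pi<1$, they are of order $n^{\gamma-1}$, where $\gamma\in(0,1)$ solves $\pi^\gamma+(1-\pi)^\gamma=2^{(2s+1)\gamma-1}$.
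\end{enumerate}
\end{corollary}

Part (ii) includes densities bounded above and below on a smooth compact submanifold of unknown dimension. Part (iii) is a conditional counterpart of the rates in \citet{NoretsPelenis2022}. In part (iv), the support is always $[0,1]$, but the rate is strictly faster than for uniform covariates unless $\pi=1/2$.

\begin{remark}[Dependence on the class]
Optimality for every $G$ is not automatic. Let $d=1$, and let $p_t(\cdot\mid x)$ equal $f_0$ for $x\le t$ and $f_1$ for $x>t$, where $f_0\ne f_1$ take values in $[1/2,2]$. Any prior on $t$ assigns arbitrarily small mass to some interval $[u,v)$. Take $G$ uniform on $\{u,v\}$ and let the true value be $t=u$. Likelihood ratios are at most $4^n$, so for each $n$ the interval can be chosen to keep the posterior risk above a fixed constant. The minimax risk with this $G$ known is exponentially small. See \citet{RobinsRitov1997} and \citet{LivniMoran2020} for related limitations of priors that ignore the design.
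\end{remark}

\section{Uniform convergence and covariate shift}\label{sec:uniform}
To pass from an average over a small cell to every point in it, we require the covariates to spread across the cell. Two cells of the same level are \emph{neighbors} if their closures meet.

\begin{assumption}[Doubling]\label{ass:doubling}
For some $D<\infty$, $G(A)\le D\,G(B)$ whenever $B$ is a child or a neighbor of $A$.
\end{assumption}

The assumption holds for densities bounded above and below. It also holds for products of beta densities, which may vanish or diverge at the boundary. Constants in this section may depend on $D$.

\begin{theorem}[Simultaneous pointwise optimality]\label{thm:uniform}
Under Assumption~\ref{ass:doubling}, for every $n\ge1$,
\begin{equation}\label{eq:uniform}
 \sup_{p_0\in\FH}\E_0\int\sup_{x\in\cX}\frac{H_x^2(p_\xi,p_0)}{\eps_n(x)^2}\,\Pi(d\xi\mid\cD_n)\le C.
\end{equation}
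Moreover, uniformly over all probability measures $G_*$ on $\cX$,
\begin{equation}\label{eq:shift}
 \cR_n(\FH,G,G_*)\asymp\int\eps_n(x)^2\,G_*(dx).
\end{equation}
Hence the posterior and its predictive density attain the minimax order under every $G_*$.
\end{theorem}

Taking $G_*$ to be a point mass shows that $\eps_n(x)$ cannot be improved at any $x$. For a covariate density bounded above and below, $\eps_n(x)\asymp n^{-s/(2s+1+|a|)}$. The largest error over $x$ then has the same rate as the average error. In regression, uniformity costs a logarithmic factor. Here the failure probability on a cell of level $j$ is $e^{-2^j}$, which is summable over all cells.

Since total variation distance is at most $H_x$, the theorem also bounds the errors of conditional distribution functions and bounded conditional moments by a multiple of $\eps_n(x)$, simultaneously in $x$. The same holds for conditional quantiles if $p_0$ is bounded below, by Proposition~5.1 of \citet{NSP2026}. We do not claim that these rates are minimax for the functionals.

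\section{Unknown anisotropy and selection of covariates}\label{sec:selection}
In this section $d$ may be arbitrarily large or infinite. An index $\iota=(S,m,k,a)$ specifies a finite set $S$ of covariates, positive integers $m$ and $k$, and weights $(a_i)_{i\in S}$ that are positive multiples of $2^{-k}$. Encode it by the list of positive integers $|S|+1,m,k,(i,2^ka_i)_{i\in S}$. Let $\ell(\iota)$ be the sum of $2\log(1+u)$ over the entries $u$ of this list, so that $\sum_\iota e^{-\ell(\iota)}\le1$. Given $\iota$, construct configurations and the constant $\lambda_\iota$ as above, using only the covariates $x_S$. Define
\[
 \Pi^{\mathrm{mix}}(\iota,\xi)\propto\exp\{-6\ell(\iota)-\lambda_\iota K(\xi)\}.
\]
This prior has no parameter left to choose.

\begin{theorem}[Adaptation to a smoothness vector]\label{thm:mix}
Let $S$ be finite, and let $\cF$ be a class $\FH$ or $\FS$ of densities depending on $x$ only through $x_S$, for any admissible $m$, $a$, and $s$. For every $G$ and $n\ge1$,
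\[
 \sup_{p_0\in\cF}\E_0\int d_G^2(p_\xi,p_0)\,d\Pi^{\mathrm{mix}}(\iota,\xi\mid\cD_n)
 \le C\Bigl\{\cR_n(\cF,G)+\frac1n\sum_{i\in S}\log(1+i)\Bigr\},
\]
where $C$ depends only on $|S|,m,a,s,R$.
\end{theorem}

Every positive smoothness vector corresponds to some $(m,a,s)$. For fixed $d$, the second term is bounded by a multiple of the first, because $\cR_n(\cF,G)\ge c/n$. Thus one prior is minimax for all these classes and all covariate distributions. The local and uniform bounds are established only for the prior \eqref{eq:prior}.

\section{Independent coefficients}\label{sec:independent}
For integrated loss and positive densities, optimality for every $G$ does not require discrete coefficients or overriding. Fix $m\ge2$ and $0<\alpha_-<\alpha_+=m\min_{0\le i\le d}a_i$. For a box $Q$, let $\Phi_{Q,\nu}$ be its tensor Legendre polynomials, scaled to have supremum norm one and set to zero outside $Q$. Draw $\alpha$ uniformly from $[\alpha_-,\alpha_+]$ and the coefficients $\theta_{Q\nu}$ independently and uniformly from $[-M,M]$. Set
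\begin{equation}\label{eq:logistic}
 f=\sum_{j\ge0}2^{-j\alpha}\sum_{Q\text{ of level }j}\ \sum_\nu\theta_{Q\nu}\Phi_{Q,\nu},\qquad
 p^f(y\mid x)=\frac{e^{f(y,x)}}{\int e^{f(u,x)}\,du}.
\end{equation}
Denote this prior by $\Pi^{\mathrm{ind}}$. It is a conditional version of the uniform series priors of \citet{GineNickl2011}, with random smoothness. Let $\FL$ consist of the $p^f$ with $f$ continuous and satisfying \eqref{eq:holder}.

\begin{theorem}[Optimality under independent coefficients]\label{thm:independent}
Suppose $\alpha_-<s\le\alpha_+$ and $M\ge M_0$, where $M_0$ depends only on $d,m,R$. For every $G$ and $n\ge1$,
\[
 \sup_{p_0\in\FL}\E_0\int d_G^2(p^f,p_0)\,\Pi^{\mathrm{ind}}(df\mid\cD_n)\asymp\cR_n(\FL,G)\asymp\frac{N_n(s,G)}n.
\]
The constants may also depend on $M$ and $\alpha_-$.
\end{theorem}

The prior places no penalty on small $\alpha$. As in \citet{RousseauSzabo2017}, rough components are excluded because they assign little probability to a neighborhood of the truth. The proof shows that this probability has the required order under every $G$.

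\section{Dependent observations}\label{sec:dependent}
Let $(Y_i,X_i)$ be adapted to a filtration $(\cG_i)$. Suppose that, given $\cG_{i-1}$ and $X_i$, the outcome $Y_i$ has density $p_0(\cdot\mid X_i)$. The covariates may contain lagged outcomes or be chosen by an experimenter. Let $G_i$ be the conditional distribution of $X_i$ given $\cG_{i-1}$, and put $\Gamma=\sum_{i\le n}G_i$. Define $T^\Gamma(A)$ by \eqref{eq:oracle} with $\Gamma$ in place of $nG$. The posterior under \eqref{eq:prior} is computed from the same conditional likelihood as before.

\begin{theorem}[Arbitrary covariate processes]\label{thm:dependent}
If $p_0=p_{h_0}$ with $h_0\le R$, then for every cell $A$ and $n\ge1$,
\begin{equation}\label{eq:dependent}
 \E_0\int\exp\Bigl\{\frac13\int_AH_x^2(p_\xi,p_0)\,\Gamma(dx)+K_A(\xi)-C_0T^\Gamma(A)\Bigr\}\,\Pi(d\xi\mid\cD_n)\le1.
\end{equation}
Let $\overline G$ be the average of the marginal distributions of $X_1,\ldots,X_n$. If $p_0$ belongs to a class $\cF$ as in Theorem~\ref{thm:minimax}, then
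\begin{equation}\label{eq:empirical}
 \E_0\int\frac1n\sum_{i=1}^nH_{X_i}^2(p_\xi,p_0)\,\Pi(d\xi\mid\cD_n)\le C\,\cR_n(\cF,\overline G).
\end{equation}
\end{theorem}

The right side of \eqref{eq:empirical} is a multiple of the minimax risk for independent observations. No stationarity or mixing condition is needed, because the loss is evaluated at the observed covariates.

\section{Conclusion}
For a continuous outcome and H\"older or Sobolev smoothness, a posterior based only on the conditional likelihood can be minimax up to a constant for every covariate distribution. Over H\"older classes and under a doubling condition, the same posterior is minimax at every covariate value and for every target population. Pointwise optimality without doubling, or with unknown anisotropy, remains open. We have not addressed posterior computation or the size of the constants.

\appendix
\section{Normalization and approximation}\label{app:approx}
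We use the following pointwise form of Proposition~2.1 of \citet{NSP2026}.

\begin{lemma}[Hellinger distance and representations]\label{lem:geometry}
Fix $x$, let $h,k$ be representations, and put $H=H_x(p_h,p_k)$. Then
\[
 H\le\|h-k\|\le\sqrt2\,\|h\|\,\|k\|\,H.
\]
If $\|k\|\le R$ and $H\le1/(2R)$, then $\|h-k\|\le3R^2H$.
\end{lemma}
\begin{proof}
Put $u=\|h\|\ge1$ and $v=\|k\|\ge1$. Expanding the squares gives $\|h-k\|^2=(u-v)^2+uvH^2$. The functions $h/u$ and $k/v$ have integrals $1/u$ and $1/v$, so $|1/u-1/v|\le H$. Hence $|u-v|\le uvH$, which proves the display. Under the additional conditions, $1/u\ge1/(2R)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Fix $A\in\cC_j$.

\medskip\noindent\emph{Step 1: Cardinality.}
At most $\{2e(1+L/N)\}^N$ vectors in $\mathbb Z^N$ have $\ell_1$ norm at most $L$. Level $l$ has at most $m^q2^l$ coefficients. The logarithm of the number of solutions of \eqref{eq:constraint} at that level is therefore at most $m^q2^l\{3+(m+1)(j-l)\}$. These bounds sum to at most $(2m+8)m^q2^j$. The choice of $b$ adds $\log(mj+1)\le m2^j$.

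\medskip\noindent\emph{Step 2: An approximation from above.}
Write $w=w_A$. If $w$ exceeds a small constant $w_*$, take $h_A=1$, for which $V_x(p_0,1)\le R^2$. We may thus assume $w\le w_*$.

Let $P$ be a best uniform polynomial approximation of $h_0$ on each box $I\times A$, and let $e(y)$ be its error on the box containing $y$. Then $\|e\|=\omega_A\le w$. The function $u=P+e$ satisfies $h_0\le u\le h_0+2e$, and its outcome integral $\bar u(x)$ lies in $[1,1+2w]$. Expand
\[
 u-\bar u=\sum_{l=0}^j\sum_{\psi\in\Psi_l}\sum_\nu\theta_{\psi\nu}\,\psi\,\Phi_{A,\nu}.
\]
For $x\in A$, the distance from $u(\cdot,x)$ to $\cV_{l-1}$ is at most $2w+\omega_{A_{l-1}}$ if $l\ge1$, and at most $2w+R$ if $l=0$. By \eqref{eq:oscillation}, it is at most $C2^{m(j-l)}w$ in both cases. Average its square over $A$ with respect to Lebesgue measure. Orthogonality, the bound $\|\psi\|^2\ge c2^{-l}$, and Cauchy--Schwarz give a constant $C_1\ge1$ with
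\begin{equation}\label{eq:coef}
 \sum_{\psi\in\Psi_l}\sum_\nu|\theta_{\psi\nu}|\le C_12^{l+m(j-l)}w.
\end{equation}

\medskip\noindent\emph{Step 3: Rounding.}
Put $C_2=4m^qC_1$ and $\tau=(C_2+3)w$, and choose $w_*$ so that $\tau\le1/2$. Let $b$ be the integer with $C_1w\le2^{-b}<2C_1w$. Since $2^{-mj}\le w\le1/C_1$, we have $0\le b\le mj$. Round $(1-\tau)\theta_{\psi\nu}$ toward zero to a multiple $c_{\psi\nu}2^{-b+l-j}$, and let $h$ be the resulting series \eqref{eq:series}. By \eqref{eq:coef}, its coefficients satisfy \eqref{eq:constraint}.

At any point, at most $m^q$ terms of each level are nonzero. Hence $h$ differs from $1+(1-\tau)(u-\bar u)$ by at most $2m^q2^{-b}\le C_2w$. It follows that
\[
 h\ge h_0/2+\tau-2w-C_2w=h_0/2+w,\qquad
 \|h-h_0\|\le2w+\tau(R+2w)+C_2w\le Cw.
\]
Thus $h\in\cH_A$ and $p_0/p_h\le4\|h\|^2\le C$. By Lemma~\ref{lem:geometry},
\[
 V_x(p_0,p_h)=\int\bigl(\sqrt{p_0}-\sqrt{p_h}\bigr)^2\bigl(1+\sqrt{p_0/p_h}\bigr)^2\,dy\le Cw^2.
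\]

\medskip\noindent\emph{Step 4: H\"older classes.}
Whitney's theorem states that a continuous function on an interval can be approximated uniformly by a polynomial of degree less than $m$, with error at most a constant times the supremum of its $m$th differences \citep[Chapter 6]{DL1993}. On a box of level $j$, let $L_i$ be interpolation at $m$ equally spaced nodes in coordinate $i$. These operators have bounded norms and reproduce polynomials. Whitney's theorem and \eqref{eq:holder} therefore give $|h_0-L_ih_0|\le C2^{-js}$. Telescoping yields $|h_0-L_0\cdots L_dh_0|\le C2^{-js}$. Thus $\omega_A\le CJ_A^{-s}$, and $s\le m$ gives the same bound for $w_A$.
\end{proof}

\section{Proof of the local oracle inequality}\label{app:local}
\begin{proof}[Proof of Theorem~\ref{thm:local} and of \eqref{eq:dependent}]
It suffices to prove \eqref{eq:dependent}, since $\Gamma=nG$ for independent observations. Fix $A\in\cC_j$. For a positive conditional density $p$ on $A$, put
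\[
 L(p)=\prod_{i:X_i\in A}\frac{p(Y_i\mid X_i)}{p_0(Y_i\mid X_i)},\qquad
 S(p)=\int_AH_x^2(p,p_0)\,d\Gamma,\qquad V(p)=\int_AV_x(p_0,p)\,d\Gamma.
\]
Given $\cG_{i-1}$, the $i$th factor of $L(p)^{1/2}$ has mean $1-\frac12\int_AH_x^2\,dG_i$. The $i$th factor of $L(p)^{-1}$ has mean $1+\int_AV_x\,dG_i$. Successive conditioning shows that
\begin{equation}\label{eq:martingales}
 M(p)=L(p)^{1/2}e^{S(p)/2}\quad\text{and}\quad M'(p)=L(p)^{-1}e^{-V(p)}
\end{equation}
have expectation at most one.

\medskip\noindent\emph{Step 1: Conditioning on the other cells.}
Let $\zeta$ be the restriction of $\xi$ to the descendants of $A$, so that $K(\zeta)=K_A(\xi)$. Let $\beta$ be the series of the active strict ancestor of $A$ of highest level, with $\beta=1$ if there is none. The number of possible values of $\beta$ is at most
\[
 1+\sum_{l<j}e^{\kappa2^l}\le e^{\kappa J_A}.
\]
Outside $A$, the density $p_\xi$ does not depend on $\zeta$. On $A$, it is a function $p_{\zeta,\beta}$ of $(\zeta,\beta)$. Since the prior factorizes, the posterior of $\zeta$ given all the other cells is
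\[
 \Pi(\zeta\mid\beta,\cD_n)=\frac{e^{-\lambda K(\zeta)}L(p_{\zeta,\beta})}{Z_\beta},\qquad
 Z_\beta=\sum_{\zeta'}e^{-\lambda K(\zeta')}L(p_{\zeta',\beta}).
\]

\medskip\noindent\emph{Step 2: The conditional denominator.}
For a partition $\cP$ of $A$, let $\zeta_\cP$ activate exactly the cells $B\in\cP$, with the series $h_B$ of Proposition~\ref{prop:approx}. These cells cover $A$, so the resulting density $p_\cP$ does not depend on $\beta$. Define
\[
 U=\sum_\cP e^{-\lambda K(\zeta_\cP)}M'(p_\cP).
\]
By \eqref{eq:kraft}, $\E_0U\le e$. For every $\beta$ and $\cP$,
\[
 Z_\beta\ge e^{-\lambda K(\zeta_\cP)}L(p_\cP)\ge U^{-1}\exp\{-2\lambda K(\zeta_\cP)-V(p_\cP)\}.
\]
Use \eqref{eq:approx} and optimize over $\cP$. This gives $Z_\beta\ge U^{-1}e^{-C'T^\Gamma(A)}$ for all $\beta$.

\medskip\noindent\emph{Step 3: Summation.}
A probability is at most its cube root. Therefore
\[
 \Pi(\zeta,\beta\mid\cD_n)\le\Pi(\zeta\mid\beta,\cD_n)^{1/3}
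 \le e^{-\lambda K(\zeta)/3}\,e^{-S(p_{\zeta,\beta})/3}\,M(p_{\zeta,\beta})^{2/3}\,U^{1/3}e^{C'T^\Gamma(A)/3}.
\]
H\"older's inequality gives $\E_0M(p_{\zeta,\beta})^{2/3}U^{1/3}\le e^{1/3}$. Since $\lambda\ge6$, \eqref{eq:kraft} yields
\[
 \E_0\int e^{S(p_\xi)/3+K_A(\xi)-C'T^\Gamma(A)/3}\,\Pi(d\xi\mid\cD_n)
 \le e^{1/3}\sum_\beta\sum_\zeta e^{-\lambda K(\zeta)/6}\le e^{\kappa J_A+2}.
\]
Finally $T^\Gamma(A)\ge J_A\ge1$, so \eqref{eq:dependent} holds with $C_0=C'/3+\kappa+2$.
\end{proof}

\section{Proof of minimax optimality}\label{app:minimax}
\subsection{Counting cells}
For a finite family $\cB$ of cells, call $J(\cB)=\sum_{A\in\cB}J_A$ its weight. A member of $\cB$ is \emph{terminal} if it has no strict descendant in $\cB$. Let $A^+\subset\R^d$ be the open rectangle concentric with $A$ and with twice its side lengths. A family is \emph{separated} if these enlargements are disjoint.

\begin{lemma}[Subfamilies]\label{lem:subfamily}
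The terminal members of $\cB$ are disjoint and have weight at least $J(\cB)/2$. There is also a separated subfamily of weight at least $J(\cB)/(2\cdot5^d)$.
\end{lemma}
\begin{proof}
Two cells are disjoint unless one is an ancestor of the other. Every member of $\cB$ is an ancestor of a terminal member, and the ancestors of $A$, including $A$, have weight less than $2J_A$. This proves the first claim.

For the second, repeatedly select a remaining cell $A$ of highest level and remove every remaining cell whose enlargement meets $A^+$. This removes at most $5^d$ cells at each level up to that of $A$. Their weight is at most $2\cdot5^dJ_A$.
\end{proof}

The definitions of Section~\ref{sec:main} make sense for real $n\ge1$. Let $\cP_n$ be the partition of $\cX$ formed by the unresolved cells with a resolved parent. Their levels are at most $1+\log_2n$. For a partition $\cP$ of $\cX$, put
\[
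 \tau_n(\cP)=\sum_{A\in\cP}\{J_A+nG(A)J_A^{-2s}\}.
\]

\begin{lemma}[Effective dimension]\label{lem:count}
Write $N_n=N_n(s,G)$. Uniformly over $0<s\le m$ and all partitions $\cP$ of $\cX$,
\[
 N_n\le2\tau_n(\cP),\qquad\tau_n(\cP_n)\le CN_n,\qquad
 N_n\asymp n\int\eps_n^2\,dG,\qquad N_n\ge\tfrac12n^{1/(2s+1+|a|)}.
\]
\end{lemma}
\begin{proof}
Let $A$ be a terminal resolved cell. Either it has a descendant $B\in\cP$, and then $J_A\le J_B$, or it has an ancestor $B\in\cP$, and then $J_A\le nG(A)J_B^{-2s}$. Summing over these disjoint cells and using Lemma~\ref{lem:subfamily} gives the first bound.

The members of $\cP_n$ are unresolved children of resolved cells, so $\tau_n(\cP_n)\le2J(\cP_n)\le CN_n$. On $A\in\cP_n$ we have $\eps_n=2^sJ_A^{-s}$, and hence $n\int\eps_n^2\,dG\le4^s\tau_n(\cP_n)$. On a terminal resolved cell we have $\eps_n=J_A^{-s}$, so that cell contributes at least $J_A$ to $n\int\eps_n^2\,dG$. This proves the third assertion.

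Finally, some cell of level $j$ has probability at least $2^{-|a|j}$. It is resolved if $2^{j(2s+1+|a|)}\le n$.
\end{proof}

\subsection{Alternatives}
Fix a nonzero $C^\infty$ function $g$, compactly supported in $(0,1)$, with $\int g=0$ and $|g|\le1$. Let $\eta_A$ be a fixed $C^\infty$ cutoff rescaled to $A$, with $0\le\eta_A\le1$, equal to one on $A$, and supported in $A^+$. For a separated family $\cB$, amplitudes $\rho_A\ge0$, and signs $\sigma_{Ak}\in\{-1,1\}$, define
\begin{equation}\label{eq:alternatives}
 h_\sigma(y,x)=1+\sum_{A\in\cB}\sum_{k=0}^{J_A-1}\sigma_{Ak}\,\rho_A\,\eta_A(x)\,g(J_Ay-k).
\end{equation}
The summands have disjoint supports and zero outcome integrals.

\begin{lemma}[Assouad bound]\label{lem:assouad}
Suppose $\rho_A\le1/2$ and $n\rho_A^2\int\eta_A^2\,dG\le J_A/4$ for all $A\in\cB$. If $\cF$ contains every $p_{h_\sigma}$, then
\[
 \cR_n(\cF,G,G_*)\ge c\sum_{A\in\cB}\rho_A^2\int\eta_A^2\,dG_*.
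\]
\end{lemma}
\begin{proof}
If two sign vectors differ in one entry, Lemma~\ref{lem:geometry} gives $nd_G^2\le1$ for the corresponding densities. Their sample distributions then have Hellinger affinity at least $1/2$. The two error probabilities of any test between them sum to at least $1/8$.

Since $1/2\le h_\sigma\le3/2$, the same lemma gives
\[
 d_{G_*}^2(p_{h_\sigma},p_{h_{\sigma'}})\ge c\sum_{(A,k):\,\sigma_{Ak}\ne\sigma'_{Ak}}J_A^{-1}\rho_A^2\int\eta_A^2\,dG_*.
\]
Replacing an estimator by its nearest alternative at most doubles its distance from the truth. Under uniformly distributed signs, each entry is then estimated incorrectly with probability at least $1/16$. Summing over entries proves the bound.
\end{proof}

\begin{lemma}[Smoothness of the alternatives]\label{lem:membership}
There is a constant $\delta_0>0$ with the following properties. If $\rho_A\le\delta_0J_A^{-s}$ for all $A$, then $p_{h_\sigma}$ belongs to $\FH$ and to $\FL$. In the Sobolev case, if $\rho_A\le\delta_0$ for all $A$ and $\sum_A\rho_A^2J_A^{2s-d}\le\delta_0^2$, then $p_{h_\sigma}\in\FS$.
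\end{lemma}
\begin{proof}
An $m$th difference involves $m+1$ points, and hence at most $m+1$ summands of \eqref{eq:alternatives}. In coordinate $i$, each summand contributes at most
\[
 C\rho_A\min\{1,(J_A^{a_i}t)^m\}\le C\delta_0t^{s/a_i},
\]
because $s/a_i\le m$. The function $2\log h_\sigma$ is also a sum of disjointly supported terms with the same bounds on their derivatives, up to constants. This proves the first claim.

For the second, let $U_j$ be the sum of the terms of level $j$, regarded as a function on $\R^q$. Put $\beta_j^2=2^{j(2s-d)}\sum_{A\in\cB\cap\cC_j}\rho_A^2$. Disjointness gives $\|U_j\|_{H^r}\le C2^{j(r-s)}\beta_j$ for $r=0$ and $r=m$, and hence for all $0\le r\le m$ by interpolation. Fix $0<\epsilon<\min(s,m-s)$. For $l\le j$,
\[
 |\langle U_l,U_j\rangle_{H^s}|\le\|U_l\|_{H^{s+\epsilon}}\|U_j\|_{H^{s-\epsilon}}\le C2^{-\epsilon(j-l)}\beta_l\beta_j.
\]
Thus $\|h_\sigma-1\|_{H^s}^2\le C\sum_j\beta_j^2\le C\delta_0^2$. In both cases $h_\sigma\le1+\delta_0\le R$ for small $\delta_0$.
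\end{proof}

\subsection{Matching the oracle bound}
\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
We show that
\begin{equation}\label{eq:key}
 T_n(\cX)\le Cn\,\cR_n(\cF,G)\qquad\text{for all }p_0\in\cF,\ G,\text{ and }n.
\end{equation}
Corollary~\ref{cor:risk} then gives \eqref{eq:minimax}, and Markov's inequality in \eqref{eq:local} gives \eqref{eq:contraction}. For both classes we use the amplitudes
\begin{equation}\label{eq:amplitudes}
 \rho_A^2=\frac{\delta^2J_A}{n\int\eta_A^2\,dG}\le\frac{\delta^2J_A}{nG(A)},
\end{equation}
with a small constant $\delta$. They give each sign the same information, however much mass $G$ places just outside $A$. If the alternatives belong to $\cF$, Lemma~\ref{lem:assouad} yields $n\cR_n(\cF,G)\ge c\delta^2J(\cB)$.

\medskip\noindent\emph{Step 1: H\"older classes.}
Proposition~\ref{prop:approx} and Lemma~\ref{lem:count} give $T_n(\cX)\le C\tau_n(\cP_n)\le CN_n$. By Lemma~\ref{lem:subfamily}, the resolved cells contain a separated family $\cB$ of weight at least $cN_n$. For these cells, \eqref{eq:resolved} and \eqref{eq:amplitudes} give $\rho_A\le\delta J_A^{-s}$. Lemma~\ref{lem:membership} applies, so $n\cR_n(\cF,G)\ge cN_n$. This proves \eqref{eq:key}. Together with Corollary~\ref{cor:risk} and Lemma~\ref{lem:count}, it also proves \eqref{eq:formula}. The same lower bound holds for $\FL$.

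\medskip\noindent\emph{Step 2: A counting inequality for Sobolev functions.}
Fix $p_0\in\FS$. On a cube $Q$ of side $r$, the Bramble--Hilbert lemma \citep{DupontScott1980}, the Sobolev embedding, and scaling give
\[
 \inf_P\sup_Q|h_0-P|^2\le Cr^{2s-q}|h_0|_{H^s(Q)}^2.
\]
Put $\nu(A)=|h_0|_{H^s([0,1]\times A)}^2$, except that $\nu(\cX)=R^2$. Squared seminorms are superadditive over disjoint domains. Hence $\omega_A^2\le CJ_A^{d-2s}\nu(A)$, and the sum of $\nu$ over disjoint cells is at most $R^2$. For $A\in\cC_j$, \eqref{eq:oscillation} gives
\[
 v_A:=J_A^{2s-d}w_A^2\le C\max_{0\le i\le j}2^{-(2m-2s+d)i}\nu(A_{j-i}).
\]
By the first part of Lemma~\ref{lem:subfamily}, the cells with $\nu(B)>uJ_B$ have weight at most $2R^2/u$, for any $u>0$. If $v_A>tJ_A$, then for some $i$ the ancestor $B=A_{j-i}$ satisfies
\[
 \nu(B)>ct\,2^{(2m-2s+q)i}J_B.
\]
The descendants $i$ levels below $B$ have weight $2^{qi}J_B$. Since $s<m$, we obtain
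\begin{equation}\label{eq:weak}
 \sum_{A:\,v_A>tJ_A}J_A\le\frac Ct\sum_{i\ge0}2^{-(2m-2s)i}=\frac{C_*}t,\qquad t>0.
\end{equation}

\medskip\noindent\emph{Step 3: Sobolev classes.}
Let $\cB_0$ be the family of cells with $nG(A)w_A^2\ge J_A$, and put $W=J(\cB_0)$. This family contains the root, and it is finite because $w_A\le R$. The first cells outside $\cB_0$ along each branch form a partition of $\cX$. Using it in \eqref{eq:oracle} gives $T_n(\cX)\le CW$.

Apply \eqref{eq:weak} with $t=2C_*/W$. The cells of $\cB_0$ with $v_A\le tJ_A$ have weight at least $W/2$. Choose among them a separated family $\cB$ of weight at least $cW$. By \eqref{eq:amplitudes},
\[
 \rho_A\le\delta w_A\le\delta R,\qquad
 \sum_{A\in\cB}\rho_A^2J_A^{2s-d}\le\delta^2\sum_{A\in\cB}v_A\le2C_*\delta^2.
\]
Lemma~\ref{lem:membership} applies, so $n\cR_n(\cF,G)\ge cW$. This proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:empirical}]
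Enlarge $\cG_{i-1}$ to contain $X_i$. Then $\Gamma=\sum_i\delta_{X_i}$ and $\E_0\Gamma=n\overline G$. Jensen's inequality in \eqref{eq:dependent} bounds the left side of \eqref{eq:empirical} by $3C_0\E_0T^\Gamma(\cX)/n$. The expectation of an infimum is at most the infimum of the expectations. Thus $\E_0T^\Gamma(\cX)$ is at most $T_n(\cX)$ computed under $\overline G$, and \eqref{eq:key} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For (i), use the partition $\cC_j$ with $2^j\asymp n^{1/(2s+q)}$. In the Sobolev case, a bounded density gives $\sum_{B\in\cC_l}G(B)\omega_B^2\le C4^{-ls}$. Hence $\sum_{A\in\cC_j}G(A)w_A^2\le C\sum_{l\le j}4^{-m(j-l)-ls}\le C4^{-js}$.

For (ii), at most $C2^{j\delta}$ cells of level $j$ meet the support, and each has probability at most $C2^{-j\delta}$. Every resolved cell therefore has $J_A\le Cn^{1/(2s+1+\delta)}$. This bounds $N_n$ above and $\eps_n$ below, and \eqref{eq:formula} gives the claim.

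For (iii), each occupied cell of level $j$ has probability $1/\prod_i\min(2^j,M_i)$. It is resolved if and only if $2^{j(2s+1+|S|)}\prod_{i\notin S}M_i\le n$ for some $S$.

For (iv), put $u_A=G(A)J_A^{-2s-1}$. The equation for $\gamma$ says that $J_Au_A^\gamma$ equals the sum of the same quantity over the children of $A$. Thus $\sum_{A\in\cP_n}J_Au_A^\gamma=1$. Since $u_A\asymp1/n$ on $\cP_n$, we have $N_n\asymp J(\cP_n)\asymp n^\gamma$.
\end{proof}

\section{Proof of uniform convergence}\label{app:uniform}
\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Each $A\in\cP_n$ is unresolved and has a resolved parent. Assumption~\ref{ass:doubling} gives $nG(A)\asymp J_A^{2s+1}$. It also gives $G(A)\ge D^{-j}$ at level $j$, so $J_A\ge n^{c_1}$ for a constant $c_1>0$. Since $H_x^2/\eps_n(x)^2\le2n$, it suffices to prove \eqref{eq:uniform} for large $n$.

\medskip\noindent\emph{Step 1: A simultaneous event.}
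For $A\in\cP_n$, the trivial partition gives $T_n(A)\le CJ_A$. By Theorem~\ref{thm:local}, there is $C_1\ge1$ such that
\begin{equation}\label{eq:good}
 nd_{G,A}^2(p_\xi,p_0)+K_A(\xi)\le C_1J_A\qquad\text{for all }A\in\cP_n,
\end{equation}
except on a set of expected posterior probability at most $\sum_{A\in\cP_n}e^{-J_A}\le C\exp(-n^{c_1}/2)$. That set makes a bounded contribution to \eqref{eq:uniform}.

\medskip\noindent\emph{Step 2: From cells to points.}
Suppose \eqref{eq:good} holds, and fix $A\in\cP_n$ of level $j$. No descendant of $A$ with level above $j+k_1$ is active, where $k_1=\lceil\log_2C_1\rceil$. On each descendant $B$ of level $j+k_1$, the density $p_\xi$ is therefore generated by a single representation $h$ that is polynomial in $x$. Let $P$ be the approximation of $h_0$ on $[0,1]\times A$ from Appendix~\ref{app:approx}, and put
\[
 F(x)=\|h(\cdot,x)-P(\cdot,x)\|^2,\qquad x\in B.
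\]
This is a polynomial of degree less than $2m$ in each coordinate. By Markov's inequality for derivatives of polynomials, there is a constant $k_2$ such that $F$ varies by at most $\frac12\sup_BF$ on each descendant $B'$ of $B$ with level $j+k_1+k_2$.

Each such cell has $G(B')\ge D^{-k_1-k_2}G(A)$. By \eqref{eq:good}, it contains a point $x'$ with
\[
 H_{x'}^2(p_h,p_0)\le\frac{C_1J_A}{nG(B')}\le CJ_A^{-2s}.
\]
For large $n$, the last part of Lemma~\ref{lem:geometry} applies at $x'$. Together with $\omega_A\le CJ_A^{-s}$, it gives $F(x')\le CJ_A^{-2s}$. Hence $\sup_BF\le2CJ_A^{-2s}$. For every $x\in B$,
\[
 H_x(p_\xi,p_0)\le F(x)^{1/2}+\omega_A\le C\eps_n(x).
\]
This proves \eqref{eq:uniform}. Convexity gives the same bound for $\bar p_n$, and hence the upper bound in \eqref{eq:shift}.

\medskip\noindent\emph{Step 3: The lower bound.}
Suppose $A,A'\in\cP_n$ have levels $j<j'$ and intersecting enlargements. The level-$j$ ancestor of $A'$ is a neighbor of $A$, and the parent of $A'$ is resolved. Therefore
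\[
 2^{(j'-1)(2s+1)}\le nD\,G(A)<D\,2^{j(2s+1)},
\]
so $j'-j$ is bounded. Each enlargement thus meets a bounded number of others, and $\cP_n$ is a union of a bounded number of separated families. One of them, $\cB$, satisfies
\[
 \sum_{A\in\cB}J_A^{-2s}G_*(A)\ge c\int\eps_n^2\,dG_*.
\]
Take $\rho_A=\delta J_A^{-s}$. Since $G(A^+)\le3^dD\,G(A)$ and $A$ is unresolved, $n\rho_A^2\int\eta_A^2\,dG\le3^dD\delta^2J_A$. For small $\delta$, Lemmas~\ref{lem:assouad} and \ref{lem:membership} give the lower bound in \eqref{eq:shift}.
\end{proof}

\section{Proof for unknown anisotropy}\label{app:mix}
\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Fix any pair $(\iota_*,\xi_*)$, and bound the posterior denominator below by its term. By \eqref{eq:kraft}, the cube roots of the unnormalized prior weights sum to at most $e$. The cube-root bound of Appendix~\ref{app:local}, with \eqref{eq:martingales} and $A=\cX$, gives
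\[
 \log\E_0\int e^{nd_G^2(p_\xi,p_0)/3}\,d\Pi^{\mathrm{mix}}(\iota,\xi\mid\cD_n)
 \le1+\tfrac13\{6\ell(\iota_*)+\lambda_{\iota_*}K(\xi_*)+V(p_{\xi_*})\}.
\]
By Jensen's inequality and Proposition~\ref{prop:approx}, the posterior risk is at most $C\{\ell(\iota_*)+T_n^*\}/n$. Here $T_n^*$ is the root oracle complexity for the cells of $\iota_*$ and the marginal distribution $G_S$ of $X_S$. The lower bounds of Appendix~\ref{app:minimax} remain valid when all covariates are observed, because the alternatives depend only on $x_S$.

For a Sobolev class, take $\iota_*=(S,m,1,(1,\ldots,1))$ and use \eqref{eq:key}.

For a H\"older class, take $k=\lceil\log_2(2+\log_2n)\rceil$, $a_i'=2^{-k}\lceil2^ka_i\rceil$, and $\iota_*=(S,m,k,a')$. Then $\lambda_{\iota_*}$ and the number of children per cell are bounded in $n$. Each cell for $a'$ lies in a cell for $a$ of the same level, so $w_A\le CJ_A^{-s}$ continues to hold. Resolved cells have level $j\le2^k$. At these levels $a_i'j\le a_ij+1$, so a cell for $a$ contains at most $2^{|S|}$ cells for $a'$. Lemma~\ref{lem:count} therefore gives $T_n^*\le CN_n(s,G_S)\le Cn\cR_n(\cF,G)$. Finally,
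\[
 \ell(\iota_*)\le Ck+2\sum_{i\in S}\log(1+i),
\]
and $k\le CN_n(s,G_S)$ by the last bound of Lemma~\ref{lem:count}.
\end{proof}

\section{Proof for independent coefficients}\label{app:independent}
\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Write $N(\alpha)=N_n(\alpha,G)$ and $N_*=N(s)$. Appendix~\ref{app:minimax} gives $n\cR_n(\FL,G)\ge cN_*\ge c$. It remains to bound the posterior risk by $CN_*/n$ for large $n$. The function $N(\alpha)$ is nonincreasing. Since $\cP_n$ has levels at most $1+\log_2n$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:slow}
 N(\alpha')\le CN(\alpha)\qquad\text{if }|\alpha-\alpha'|\le1/\log n.
\end{equation}

Let $F_j$ be the partial sum of \eqref{eq:logistic} through level $j$. With $B=Mm^q/(1-2^{-\alpha_-})$, every draw satisfies $|f|\le B$ and $|f-F_j|\le B2^{-j\alpha}$. Let $\cO_\alpha(B)$ be the set of measurable functions bounded by $B$ that, for every $j$, are within $B2^{-j\alpha}$ of a polynomial on each box of level $j$. It contains all draws with smoothness at least $\alpha$. For uniformly bounded $f$ and $f'$, the densities are bounded above and below, so
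\begin{equation}\label{eq:equiv}
 H_x^2(p^f,p^{f'})\asymp V_x(p^f,p^{f'})\asymp\inf_{t\in\R}\|f(\cdot,x)-f'(\cdot,x)-t\|^2.
\end{equation}

\medskip\noindent\emph{Step 1: Prior probability and covering numbers.}
Let $f_0\in\cO_\alpha(B_0)$, with approximating polynomials $P_Q$. Condition on $\alpha$, and define the resolved cells and $\cP_n$ with $\alpha$ in place of $s$. Require $|F_j-P_Q|\le2^{-j\alpha}$ on every box $Q$ above a resolved cell or a cell of $\cP_n$, where $j$ is the level of $Q$. There are at most $CN(\alpha)$ such boxes.

If the requirement holds on the parent box, the Legendre coefficients of $2^{j\alpha}(P_Q-F_{j-1})$ on $Q$ are bounded by a constant depending only on $d,m,B_0$. The same is true at the root, with $F_{-1}=0$. If $M$ exceeds this constant by one, the requirement on $Q$ has conditional probability at least $c>0$, independently across boxes of that level. When all requirements hold, $|f-f_0|\le CJ_A^{-\alpha}$ above each $A\in\cP_n$. By \eqref{eq:equiv} and Lemma~\ref{lem:count},
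\begin{equation}\label{eq:mass}
 \Pi^{\mathrm{ind}}\Bigl\{n\int V_x(p^{f_0},p^f)\,dG\le CN(\alpha)\Bigm|\alpha\Bigr\}\ge e^{-CN(\alpha)}.
\end{equation}

We use \eqref{eq:mass} twice. First take $B_0=B$ and an auxiliary prior with a larger $M$. Counting disjoint balls shows that the densities generated by $\cO_\alpha(B)$ can be covered by $e^{CN(\alpha)}$ balls of $d_G$-radius $C\sqrt{N(\alpha)/n}$.

Next take $p^{f_0}=p_0$. By Step~4 of Appendix~\ref{app:approx}, $f_0\in\cO_s(B_0)$ with $B_0$ depending only on $d,m,R$. This determines $M_0$. Integrate \eqref{eq:mass} over $\alpha\in[s-1/\log n,s]$, using \eqref{eq:slow} and $\log n\le CN_*$. Let $Z$ be the prior integral of the likelihood ratio relative to $p_0$. Restricting this integral to the event in \eqref{eq:mass} and applying Jensen's inequality gives $\E_0Z^{-1}\le e^{CN_*}$. Hence $Z\ge e^{-C_ZN_*}$ with probability at least $1-e^{-N_*}$, for a constant $C_Z$.

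\medskip\noindent\emph{Step 2: An upper bound on prior probability.}
We show that for every $M_1$ there is $c>0$ such that, for large $n$ and all $\alpha$,
\begin{equation}\label{eq:smallball}
 \Pi^{\mathrm{ind}}\{nd_G^2(p^f,p_0)\le M_1N(\alpha)\mid\alpha\}\le e^{-cN(\alpha)}.
\end{equation}
Put $n'=n/L$ for a large constant $L$, and $N'=N_{n'}(\alpha,G)$. Refine every cell of $\cP_{n'}$ by $i$ levels. Lemma~\ref{lem:count} gives $N(\alpha)\le C(C^i+L4^{-i\alpha_-})N'$. Choosing $i$ suitably, we obtain $N(\alpha)\le\epsilon_LLN'$, where $\epsilon_L\to0$ as $L\to\infty$.

Consider the boxes above the cells that are terminal resolved cells at sample size $n'$. Their number $r$ is at least $N'/2$. On each box, let $\phi$ be $2^{-j\alpha}$ times the Legendre polynomial that is linear in $y$ and constant in $x$. These functions have disjoint supports and zero outcome integrals. By \eqref{eq:resolved}, their squared norms in $L_2(dy\,dG)$ are at least $1/(3n')$.

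Condition on all coefficients other than the corresponding $\theta_\phi$. By \eqref{eq:equiv} and Bessel's inequality, the event in \eqref{eq:smallball} implies
\[
 \sum_\phi(\theta_\phi-t_\phi)^2\le CM_1N(\alpha)/L\le CM_1\epsilon_Lr,
\]
where the $t_\phi$ are fixed. The volume of this ball in $\R^r$ is at most $(CM_1\epsilon_Lr/r)^{r/2}=(CM_1\epsilon_L)^{r/2}$, after increasing $C$. For large $L$ its probability is therefore at most $e^{-r}$. Since $r\ge N(\alpha)/(2\epsilon_LL)$, this proves \eqref{eq:smallball}.

\medskip\noindent\emph{Step 3: Tests.}
We use the standard Hellinger tests, in the form of Lemma~B.2 of \citet{NSP2026} with $G$ as the covariate reference measure. If a class is covered by $\mathcal N$ balls of $d_G$-radius $\rho/64$, there is a test of $p_0$ against its members at distance greater than $\rho$ with type-I error at most $\mathcal Ne^{-cn\rho^2}$ and type-II error at most $e^{-cn\rho^2}$.

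Divide $[\alpha_-,\alpha_+]$ into $O(\log n)$ intervals of length at most $1/\log n$. For the interval with left endpoint $\alpha_k$, put $N_k=\max\{N(\alpha_k),N_*\}$. By Step~1, for a large constant $M_2$ there is a test against
\[
 \{p^f:f\in\cO_{\alpha_k}(B),\ nd_G^2(p^f,p_0)>M_2N_k\}
\]
with both errors at most $e^{-(C_Z+1)N_*}$. If $N_k>M_3N_*$ for a sufficiently large constant $M_3$, then \eqref{eq:slow} and \eqref{eq:smallball} show that the other draws from this interval have prior probability at most $e^{-(C_Z+1)N_*}$. Divide the type-II errors and these prior probabilities by the lower bound on $Z$, and sum over the intervals. This gives
\[
 \E_0\Pi^{\mathrm{ind}}\{nd_G^2(p^f,p_0)>M_2M_3N_*\mid\cD_n\}\le C(\log n)e^{-N_*}.
\]
By Lemma~\ref{lem:count}, the right side is at most $C/n$. Since $d_G^2\le2$, the risk bound follows.
\end{proof}

\end{document}
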